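\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\dM}{d_{\mathcal M}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{The Exact Range of Forcing Terms for the Inexact Semi-smooth Newton Method on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
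\maketitle

\begin{abstract}
We determine how inaccurately the linear systems in the Riemannian semi-smooth Newton method may be solved. To every zero of a semi-smooth vector field that satisfies an error bound we attach a number $a_*\in[0,1]$, given by a formula in which neither curvature nor the retraction appears. Relative residuals bounded by $a<a_*$ give local linear convergence. For $a>a_*$ the method has periodic orbits in every neighborhood of the zero. For subanalytic fields, $1/a_*$ is a maximum cycle mean and the worst-case rate is exactly $a/a_*$. In dimension at least two, and under the usual invertibility hypothesis, the full range $a<1$ of the smooth theory is available only if the field is differentiable at the zero. A simple safeguard restores this range. We also prove the converse statements on superlinear convergence left open by Diepeveen and Lellmann.
\end{abstract}

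\section{Introduction}
Semi-smooth Newton methods are a standard tool for solving non-smooth variational problems to high accuracy. For manifold-valued data, such as directions or diffusion tensors, optimality systems can be written as $X(p)=0$ with a Lipschitz vector field $X$ on a Riemannian manifold \cite{DL}. In large problems the Newton system $Vd=-X(p)$ is solved iteratively, and the solver is stopped once
\begin{equation}\label{eq:test}
\|Vd+X(p)\|_p\le a\,\|X(p)\|_p .
\end{equation}
The \emph{forcing term} $a$ governs the cost of a step, so one would like to know how large it may be.

Diepeveen and Lellmann \cite[Sec.~4.2]{DL} consider a zero $p^*$ at which $X$ is semi-smooth and all generalized covariant derivatives are invertible. They obtain local Q-linear convergence for
\begin{equation}\label{eq:DL}
a<\frac1{\lambda_{p^*}LK_{p^*}} ,
\end{equation}
where $\lambda_{p^*}$ bounds the inverses, $L$ is a Lipschitz constant, and $K_{p^*}\ge1$ measures the spreading of geodesics. They also give conditions on the residuals that imply superlinear convergence and convergence of order $1+\mu$, and they leave the necessity of these conditions open.

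In this work we replace \eqref{eq:DL} by the exact threshold and settle the question of necessity.

\subsection{Related Work}
\paragraph{Inexact Newton Methods in Linear Spaces}
For smooth equations, Dembo, Eisenstat and Steihaug \cite{DES} showed that every $a<1$ gives local convergence, and they characterized superlinear convergence by the residuals. For semi-smooth equations, Mart\'inez and Qi \cite{MQ} and Facchinei, Fischer and Kanzow \cite{FFK} proved linear convergence for sufficiently small $a$, and \cite{FFK} contains the Euclidean characterization of the faster rates. As far as we recall, the observation that $a<1$ need not suffice also goes back to \cite{MQ}; we do not claim it as new. The best general explicit condition known to us is $a<1/(\lambda L)$, that is, \eqref{eq:DL} without the geometric factor. See de Oliveira and Ferreira \cite{OF2} and, in Banach spaces, Alphonse et al.\ \cite[Thm.~2.1]{ACHP}. The global bound for absolute value equations in \cite{BFP} is likewise below an inverse condition number. We know of no earlier determination of the threshold, even in $\mathbb R^n$.

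\paragraph{Newton Methods on Manifolds}
The exact Riemannian semi-smooth Newton method is due to de Oliveira and Ferreira \cite{OF1}. A globalized version is used within an augmented Lagrangian method in \cite{ZBDZ}. Louzeiro et al.\ \cite{LSYZ} prove convergence of inexact Newton methods for generalized equations with a smooth single-valued part, without additional geometric assumptions.

\paragraph{Cycle Means}
Our formulas use maximum cycle means, which are classical for finite graphs \cite{Karp}. The Lyapunov function in Theorem~\ref{thm:linear} follows the constructions of extremal norms \cite{RS} and of Ma\~n\'e's action potential \cite{Mane}.

\subsection{Contribution}
\paragraph{1. The exact range of forcing terms}
Theorem~\ref{thm:main} identifies a threshold $a_*$ for every semi-smooth field with a local error bound. The method converges below $a_*$ and can cycle above it. The threshold is positive exactly when the limiting Newton operators are invertible. Theorem~\ref{thm:linear} gives the exact threshold for Q-linear convergence in the Riemannian distance and, for subanalytic fields, the exact worst-case rate. Proposition~\ref{prop:kink} evaluates $a_*$ in closed form at a single kink.

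\paragraph{2. The full range $a<1$}
Theorem~\ref{thm:rigid} characterizes the fields with $a_*=1$. Under the hypotheses of \cite{DL}, and in dimension at least two, \emph{every} field that is not differentiable at $p^*$ has $a_*<1$. Proposition~\ref{prop:safe} recovers all $a<1$ by a small change of the stopping test.

\paragraph{3. Necessary and sufficient conditions for fast convergence}
Theorem~\ref{thm:super} proves the converses asked for in \cite{DL} whenever the steps tend to zero. This proviso is automatic for bounded forcing terms and cannot be omitted. The proof carries the Euclidean argument of \cite{DES,FFK} over to a chart.

\subsection{Outline}
Section~\ref{sec:prelim} recalls the method and expresses it in coordinates. Section~\ref{sec:range} contains the threshold theorem and the convergence rates. Section~\ref{sec:full} treats the full range and gives examples on sharpness. Section~\ref{sec:tv} applies the results to total variation denoising, and Section~\ref{sec:concl} concludes.

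\section{Preliminaries}\label{sec:prelim}
We first fix the setting and then collect the estimates that relate the method to its coordinate representation.

\subsection{Notation}
Let $\M$ be a smooth Riemannian manifold of dimension $n$ with distance $\dM$ and covariant derivative $\nabla$. Let $X$ be a locally Lipschitz vector field with $X(p^*)=0$. The Clarke generalized covariant derivative $\partial_CX(p)$ is the convex hull of all limits of the operators $\nabla X(q)$, parallel transported to $p$, as $q\to p$ through points of differentiability \cite{OF1}.

We call $X$ \emph{semi-smooth} at $p^*$ if all directional derivatives $h(v):=X'(p^*,v)$ exist and
\begin{equation}\label{eq:ss}
\sup_{V\in\partial_CX(p)}\|X(p)+V\log_pp^*\|_p=o(\dM(p,p^*))\qquad(p\to p^*).
\end{equation}
It is \emph{$\mu$-order semi-smooth}, $0<\mu\le1$, if the left side is $O(\dM(p,p^*)^{1+\mu})$. These properties follow from the corresponding definitions in \cite{OF1,DL}. Throughout the paper we assume:
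\begin{enumerate}[label=(A\arabic*)]
\item $X$ is semi-smooth at $p^*$.
\item $h(v)\neq0$ for all $v\ne0$.
\end{enumerate}
Condition (A2) is equivalent to an error bound $\|X(p)\|_p\ge c\,\dM(p,p^*)$ near $p^*$, with $c>0$.

\subsection{The Inexact Riemannian Semi-smooth Newton Method}
Let $R$ be a $C^2$ retraction, defined near the zero section: $R_p(0)=p$ and $D_0R_p=\mathrm{id}$. Let $\K(p)\subset\partial_CX(p)$ be a non-empty set that contains $\nabla X(p)$ whenever this derivative exists. The method of \cite{DL} is the case $R=\exp$, $\K=\partial_CX$.

A \emph{step} from $p\ne p^*$ consists of an operator $V\in\K(p)$ and a vector $d\in\mathcal T_p\M$. Its residual and endpoint are
\[
r=Vd+X(p),\qquad p^+=R_p(d).
\]
It is an \emph{$a$-step} if \eqref{eq:test} holds. A \emph{run} is a sequence of steps $(p^k,V_k,d^k)$ with $p^{k+1}=R_{p^k}(d^k)$, and an \emph{$a$-run} consists of $a$-steps. A run that reaches $p^*$ stays there.

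\subsection{Local Coordinates}
Let $E=\mathcal T_{p^*}\M$, with norm $|\cdot|$ and closed unit ball $B$. Fix a smooth chart $\varphi$ with values in $E$ such that $\varphi(p^*)=0$ and $D_{p^*}\varphi=\mathrm{id}$. For a tangent vector $w$ and an operator $V$ at $p$ we write
\[
x=\varphi(p),\qquad \hat w=D_p\varphi\,w,\qquad \hat V=D_p\varphi\,V\,(D_p\varphi)^{-1},\qquad F(x)=\widehat{X(p)}.
\]
Similarly $x^+=\varphi(p^+)$ and $x^k=\varphi(p^k)$. Taylor expansion gives, uniformly for small $x$ and $\hat d$,
\begin{equation}\label{eq:taylor}
\begin{aligned}
\|w\|_p&=(1+O(|x|))|\hat w|,& \dM(p,p^*)&=|x|+O(|x|^2),\\
\widehat{\log_pp^*}&=-x+O(|x|^2),& \varphi(R_p(d))&=x+\hat d+O(|\hat d|^2).
\end{aligned}
\end{equation}
At points of differentiability, $\widehat{\nabla X(p)}=DF(x)+\Gamma(x)[\,\cdot\,,F(x)]$, where $\Gamma$ denotes the Christoffel symbols. In the chart, parallel transport from $q$ to $p$ tends to the identity as $q\to p$. Hence
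\begin{equation}\label{eq:clarke}
\{\hat V:V\in\partial_CX(p)\}=\partial F(x)+\Gamma(x)[\,\cdot\,,F(x)],
\end{equation}
where $\partial F$ is the Clarke Jacobian. The last term is $O(|x|)$, so $\partial_CX(p^*)=\partial F(0)$.

It follows that $X$ is semi-smooth at $p^*$ if and only if $F$ is semi-smooth at $0$. This holds, for example, if $F$ is piecewise $C^1$ \cite[Prop.~7.4.6]{FP}. The map $h(v)=\lim_{t\downarrow0}F(tv)/t$ is Lipschitz and positively homogeneous, and
\begin{equation}\label{eq:approx}
F(x)=h(x)+o(|x|),\qquad |F(x)-\hat Vx|\le\omega(|x|)\,|x|\quad(V\in\K(p)).
\end{equation}
Here and below $\omega$ denotes a function with $\omega(t)\to0$ as $t\to0$, and with $\omega(t)=O(t^\mu)$ in the $\mu$-order case. It may change from line to line.

\section{The Exact Range of Forcing Terms}\label{sec:range}
Near $p^*$, a step from $x$ to $x^+$ has relative residual close to $|\hat Vx^+|/|\hat Vx|$. In the smooth case $\hat V$ is almost constant, and $|\hat Vx|$ decreases along a run. In the semi-smooth case this norm changes from step to step. We show that the only resulting obstruction to convergence is a cycle.

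\subsection{Towards a Threshold Theorem}
We first record which operators occur near $p^*$, and at which positions. Fix a small $\delta_0>0$ and put
\[
G_t=\{(x/t,\hat V):0<|x|\le\delta_0,\ V\in\K(p)\},\qquad t>0.
\]
Recall that sets converge in the sense of Painlev\'e--Kuratowski if every cluster point of a sequence of their elements is also the limit of such a sequence. The limit set consists of these points and is closed. Every sequence of subsets of a Euclidean space that meet a fixed bounded set has a convergent subsequence \cite[Thm.~4.18]{RW}.

\begin{definition}
Let $\A$ be the set of all limits $(u,V)$ of pairs $(x_j/|x_j|,\hat V_j)$ with $p^*\ne p_j\to p^*$ and $V_j\in\K(p_j)$. Let $\V$ be the set of operators that occur in $\A$. A \emph{blow-up} $G$ is the set of pairs $(v,V)$ with $v\ne0$ in the limit of a convergent sequence $G_{t_j}$, where $t_j\to0$. We write $G(v)=\{V:(v,V)\in G\}$.
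\end{definition}

The sets $\A$ and $\V$ are compact, and $\V\subset\partial_CX(p^*)$ by upper semicontinuity of $\partial F$. Every element of $\A$ lies in some blow-up, as one sees by taking $t_j=|x_j|$. For every blow-up and every $v\ne0$, the set $G(v)$ is non-empty and compact. By \eqref{eq:approx},
\begin{equation}\label{eq:euler}
(v,V)\in G\quad\Longrightarrow\quad (v/|v|,V)\in\A\ \text{ and }\ Vv=h(v).
\end{equation}
Our invertibility condition is the following. It is not a standing assumption.
\begin{enumerate}[label=(A\arabic*),start=3]
\item Every $V\in\V$ is invertible.
\end{enumerate}
The hypothesis of \cite{DL}, that all of $\partial_CX(p^*)$ is invertible, implies (A3), and also (A2) by \eqref{eq:euler}. We put $M=\max_\V\|V\|$ and $L=\max_{|u|=1}|h(u)|$ and, under (A3),
\[
\lambda=\max_{V\in\V}\|V^{-1}\|,\qquad \kappa=\max_{(u,V)\in\A}\|V^{-1}\|\,|Vu| .
\]
These values of $\lambda$ and $L$ are at most the constants in \eqref{eq:DL}.

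\begin{definition}\label{def:threshold}
A \emph{cycle} is a finite list of pairs $(v_1,V_1),\dots,(v_N,V_N)$, $N\ge1$. With $v_{N+1}=v_1$, its \emph{ratios} are $q_i=|V_iv_{i+1}|/|V_iv_i|$. Define
\[
a_*=\inf_{G\text{ blow-up}}\ \inf_{\text{cycles in }G}\ \max_iq_i,
\qquad
\frac1\rho=\inf_{\text{cycles in }\A}(q_1\cdots q_N)^{1/N}.
\]
We call $X$ \emph{tame} at $p^*$ if $\dist((u,V),G_t)\to0$ as $t\to0$ for every $(u,V)\in\A$.
\end{definition}

A change of chart alters $x$ by $O(|x|^2)$ and $\hat V$ by $O(|x|)$, so these notions do not depend on $\varphi$. They do not involve $R$. For $\K=\partial_CX$, \eqref{eq:clarke} shows that they depend on the metric only through the inner product at $p^*$.

Tameness means that each limiting pair occurs at all small scales. It holds in the usual applications.

\begin{lemma}\label{lem:tame}
Let $\K=\partial_CX$. If in some chart $F$ is subanalytic near $0$, or more generally definable in an o-minimal structure on the real field, then $X$ is tame at $p^*$.
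\end{lemma}
\begin{proof}
Derivatives, closures and, by Carath\'eodory's theorem, convex hulls preserve definability. So the set $Z$ of triples $(|x|,x/|x|,W)$ with small $x\ne0$ and $W\in\partial F(x)$ is definable. If $(u,V)\in\A$, then $(0,u,V)$ lies in the closure of $Z$ by \eqref{eq:clarke}. The curve selection lemma \cite[Ch.~6]{vdD} gives a continuous curve $(t(s),u(s),W(s))\in Z$, $0<s<1$, that tends to $(0,u,V)$ as $s\to0$. For each $s_0$, the function $t$ takes every value in $(0,t(s_0))$ on $(0,s_0)$. Together with \eqref{eq:clarke} this proves the claim.
\end{proof}

The next lemma contains all the geometry that we need.

\begin{lemma}\label{lem:step}
The following statements hold.
\begin{enumerate}
\item There is $C>0$ such that every step with $x$ and $\hat d$ sufficiently small satisfies
\[
|\hat r-\hat Vx^+|\le\omega(|x|)\,|x|+C|x^+|^2 .
\]
\item Let $t_j\to0$, $V_j\in\K(p_j)$ and $(x_j/t_j,\,x_j^+/t_j,\,\hat V_j)\to(v,w,V)$ with $v\neq0$. For large $j$ there are vectors $d_j\to0$ with $R_{p_j}(d_j)=p_j^+$. For any such vectors,
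\[
\|r_j\|_{p_j}/\|X(p_j)\|_{p_j}\longrightarrow|Vw|/|Vv| .
\]
\item Assume \textup{(A3)} and fix $a\ge0$. There are $\delta_1\in(0,\delta_0]$ and $C_1\ge1$ such that, for $0<|x|\le\delta_1$, every $V\in\K(p)$ is invertible and every $a$-step has a well-defined endpoint with $|\hat d|,|x^+|\le C_1|x|$. Uniformly over these steps, $\|\hat V^{-1}\|\le\lambda+o(1)$ and $x^+=\hat V^{-1}\hat r+o(|x|)$ as $x\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:taylor},
\[
\hat r=\hat V\hat d+F(x)=\hat Vx^++(F(x)-\hat Vx)+O(|\hat d|^2),
\]
and $|\hat d|\le2|x^+-x|$ for small $\hat d$. Apply \eqref{eq:approx} and absorb the term $O(|x|^2)$ into $\omega(|x|)|x|$.

(ii) The map $(p,d)\mapsto(p,R_p(d))$ is a local diffeomorphism at $(p^*,0)$, which gives $d_j$. By (i), $\hat r_j/t_j\to Vw$. By \eqref{eq:approx}, $F(x_j)/t_j\to Vv=h(v)\ne0$.

(iii) We have $\dist(\hat V,\V)\to0$ as $p\to p^*$, so $\|\hat V^{-1}\|\le\lambda+o(1)$. Therefore $\hat d=\hat V^{-1}(\hat r-F(x))=O(|x|)$ and $x^+=O(|x|)$. The last claim follows from (i).
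\end{proof}

\subsection{Local Convergence and Periodic Orbits}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)} and \textup{(A2)}.
\begin{enumerate}
\item If \textup{(A3)} fails, then $a_*=0$. If it holds, then
\[
\frac1{\lambda L}\le\frac1\kappa\le\frac1\rho\le a_*\le1 .
\]
\item If $0\le a<a_*$, there are $C,\delta>0$ and $\theta\in(0,1)$ such that every $a$-run with $\dM(p^0,p^*)<\delta$ is well-defined and satisfies $\dM(p^k,p^*)\le C\theta^k\dM(p^0,p^*)$ for all $k$.
\item If $a>a_*$, every neighborhood of $p^*$ contains a periodic $a$-run that avoids $p^*$.
\item If \textup{(A3)} holds and $X$ is tame at $p^*$, then $a_*=1/\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Suppose that $(u,V)\in\A$ and $Vw=0$ with $w\ne0$. Take a blow-up $G\ni(u,V)$ and operators $W_s\in G(sw)$, $s>0$. The cycle $(u,V),(sw,W_s)$ has one ratio $0$ and one ratio at most $M/(s|h(w)|)$. Letting $s\to\infty$ gives $a_*=0$.

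Now assume (A3). Cycles of length one show that $a_*\le1$. The product $q_1\cdots q_N$ does not change if the $v_i$ are multiplied by positive numbers. By \eqref{eq:euler}, every cycle in a blow-up therefore has $\max_iq_i\ge1/\rho$. For a cycle in $\A$, each ratio is at least $1/(\|V_i^{-1}\|\,|V_iv_i|)\ge1/\kappa$, so $\rho\le\kappa$. Finally, $\kappa\le\lambda L$ by \eqref{eq:euler}.

(ii) Since $a_*>0$, (A3) holds. Take $\delta_1$ and $C_1$ from Lemma~\ref{lem:step}(iii). We claim that there are $N\in\mathbb N$ and $0<\delta_2\le\delta_1C_1^{-N}$ such that every $a$-run with $|x^0|\le\delta_2$ satisfies
\begin{equation}\label{eq:halve}
|x^k|\le\tfrac12|x^0|\quad\text{for some }1\le k\le N .
\end{equation}

Suppose not. Then for every $j$ there is an $a$-run $(p_j^k,V_{j,k},d_j^k)_k$ with $0<t_j:=|x^0_j|\le\delta_1C_1^{-j}/j$ and
\[
\tfrac12t_j<|x_j^k|\le C_1^kt_j\qquad(0\le k\le j).
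\]
Along a diagonal subsequence, $G_{t_j}$ converges and defines a blow-up $G$, and $(x_j^k/t_j,\hat V_{j,k})\to(v_k,V_k)\in G$ for every $k$. We have $|v_0|=1$ and $|v_k|\ge1/2$. By Lemma~\ref{lem:step}(ii),
\[
|V_kv_{k+1}|\le a|V_kv_k|,\qquad\text{and also}\qquad |V_kv_k|\ge|v_k|/\lambda\ge1/(2\lambda).
\]
Fix $a'\in(a,a_*)$. We find indices $k\le l$ with $|V_lv_k|\le a'|V_lv_l|$.
\begin{itemize}
\item If the sequence $(v_k)$ is unbounded, take $k=0$ and $l$ with $|v_l|\ge\lambda M/a'$.
\item If it is bounded, take $k\le l$ with $|v_{l+1}-v_k|\le(a'-a)/(2\lambda M)$. Then $|V_lv_k|\le a|V_lv_l|+(a'-a)/(2\lambda)\le a'|V_lv_l|$.
\end{itemize}
In both cases $(v_k,V_k),\dots,(v_l,V_l)$ is a cycle in $G$ with all ratios at most $a'<a_*$. This contradiction proves the claim.

Repeated use of \eqref{eq:halve} gives indices $0=k_0<k_1<\cdots$ with $k_{i+1}-k_i\le N$ and $|x^{k_i}|\le2^{-i}|x^0|$. Between these indices the norm grows by at most $C_1^N$. Hence the run stays in $\{|x|\le\delta_1\}$ and $|x^k|\le2C_1^N2^{-k/N}|x^0|$. The assertion follows from \eqref{eq:taylor}.

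(iii) Choose a blow-up $G$, obtained from scales $t_j$, and a cycle $(v_i,V_i)_{i=1}^N$ in $G$ with all $q_i<a$. There are points $p_{i,j}$ and operators $V_{i,j}\in\K(p_{i,j})$ with $(x_{i,j}/t_j,\hat V_{i,j})\to(v_i,V_i)$. Put $p_{N+1,j}=p_{1,j}$. By Lemma~\ref{lem:step}(ii), there are steps from $p_{i,j}$ to $p_{i+1,j}$ whose relative residuals tend to $q_i$. For large $j$ these $N$ steps form a periodic $a$-run, and $p^*\neq p_{i,j}\to p^*$.

(iv) Since $(v,V)\in G_{st}$ if and only if $(sv,V)\in G_t$, tameness implies that every blow-up contains $(su,V)$ for all $(u,V)\in\A$ and $s>0$. Take a cycle $(u_i,V_i)$ in $\A$ with ratios $q_i$ and geometric mean $g$. Put $s_1=1$ and $s_{i+1}=s_ig/q_i$, so that $s_{N+1}=1$. Then $(s_iu_i,V_i)$ is a cycle in every blow-up, and all its ratios equal $g$. Thus $a_*\le1/\rho$, and (i) gives equality.
\end{proof}

\subsection{Sharp Linear Rates}
The numbers $\kappa$ and $\rho$ are also contraction factors. We use the following elementary fact here and in Section~\ref{sec:full}.

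\begin{lemma}\label{lem:inf}
Assume \textup{(A3)}. The infimum of a non-empty family of functions $w\mapsto\gamma|Vw|$, with $\gamma>0$ and $V\in\V$, is positively homogeneous and Lipschitz.
\end{lemma}
\begin{proof}
Fix one member $\gamma_0|V_0\cdot|$. Members with $\gamma>\gamma_0\lambda M$ dominate it and can be discarded. All others have Lipschitz constant at most $\gamma_0\lambda M^2$.
\end{proof}

\begin{theorem}\label{thm:linear}
Assume \textup{(A1)--(A3)} and let $a>0$. The suprema below are over all $a$-steps from $p$.
\begin{enumerate}
\item We have
\[
\limsup_{p\to p^*}\ \sup\frac{\dM(p^+,p^*)}{\dM(p,p^*)}=a\kappa .
\]
Thus the method is locally Q-linearly convergent for $a<1/\kappa$. For $a>1/\kappa$, the distance to $p^*$ can increase at points arbitrarily close to $p^*$.
\item There is a positively homogeneous Lipschitz function $\phi$ on $E$, positive away from $0$ and independent of $a$, such that $\limsup_{p\to p^*}\sup\phi(x^+)/\phi(x)\le a\rho$. If $a<1/\rho$, every $a$-run starting near $p^*$ satisfies $\limsup_k\dM(p^k,p^*)^{1/k}\le a\rho$.
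\item If $X$ is tame and $a<a_*$, the rate $a\rho=a/a_*$ is optimal. For every $\theta<a/a_*$ there are $a$-runs, starting arbitrarily close to $p^*$ and converging to it, with $\lim_k\dM(p^k,p^*)^{1/k}>\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider any sequence of $a$-steps with $p_j\to p^*$. By Lemma~\ref{lem:step}(ii) and (iii), a subsequence satisfies
\begin{equation}\label{eq:limitstep}
(x_j/|x_j|,\hat V_j)\to(u,V)\in\A,\qquad x_j^+/|x_j|\to w,\qquad |Vw|\le a|Vu| .
\end{equation}

(i) From \eqref{eq:limitstep} we get $|w|\le a\kappa$, which is the upper bound. Conversely, let $(u,V)$ attain $\kappa$, and let $(p_j,V_j)$ generate this pair. For $0<a'<a$ choose $w$ with $|Vw|=a'|Vu|$ and $|w|=a'\kappa$. By Lemma~\ref{lem:step}(ii), $\varphi^{-1}(|x_j|w)$ is reached from $p_j$ by an $a$-step for large $j$. Let $a'\to a$.

(ii) Define
\[
\phi(w)=\inf\ \rho^N\prod_{i=1}^N\frac{|V_iu_{i+1}|}{|V_iu_i|},
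\]
where the infimum is over $N\ge1$ and $(u_1,V_1),\dots,(u_N,V_N)\in\A$, with $u_{N+1}=w$. Each term has the form $\gamma|V_Nw|$, so Lemma~\ref{lem:inf} applies. Taking $w=u_1$ closes the list to a cycle, and the definition of $\rho$ gives $\gamma|V_Nu_1|\ge1$. Hence $\gamma\ge1/M$ and $\phi(w)\ge|w|/(\lambda M)$. Appending a pair $(u,V)\in\A$ to the lists that define $\phi(u)$ shows that
\[
\phi(w)\le\rho\,\phi(u)\,|Vw|/|Vu| .
\]
With \eqref{eq:limitstep} this gives the first claim. The second follows because $\phi(x)$ is comparable to $\dM(p,p^*)$.

(iii) Choose $a'<a$ and a cycle $(u_i,V_i)$ in $\A$, with geometric mean $g$, such that $\theta<a'/g<1$. Extend the cycle periodically, and put $s_0=1$ and $s_{k+1}=s_ka'/q_k$. Then $s_{k+N}=(a'/g)^Ns_k$, so $(s_k)$ is bounded and tends to zero.

By tameness, for small $t>0$ there are $p^k$ and $W_k\in\K(p^k)$ such that the distance from $(x^k/(ts_k),\hat W_k)$ to $(u_k,V_k)$ tends to zero as $t\to0$, uniformly in $k$. The data $(u_k,V_k,u_{k+1},s_{k+1}/s_k)$ take finitely many values. So Lemma~\ref{lem:step}(ii) gives steps from $p^k$ to $p^{k+1}$ whose relative residuals tend to $a'$, uniformly in $k$. For small $t$ this is an $a$-run with $\dM(p^k,p^*)^{1/k}\to a'/g$.
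\end{proof}

\subsection{Characterization of Fast Local Convergence}
We turn to the question left open in \cite{DL}. Norms of tangent vectors are taken at their base points.

\begin{theorem}\label{thm:super}
Assume \textup{(A1)--(A3)}, and consider a run with $p^*\ne p^k\to p^*$ and $\|d^k\|\to0$.
\begin{enumerate}
\item The convergence is Q-superlinear if and only if $\|r^k\|=o(\|X(p^k)\|)$.
\item If $X$ is $\mu$-order semi-smooth at $p^*$, then $\dM(p^{k+1},p^*)=O(\dM(p^k,p^*)^{1+\mu})$ if and only if $\|r^k\|=O(\|X(p^k)\|^{1+\mu})$.
\end{enumerate}
The condition $\|d^k\|\to0$ is automatic if the relative residuals are bounded, and in particular under either residual condition. It is also automatic for $R=\exp$ on a Hadamard manifold.
\end{theorem}
\begin{proof}
For large $k$ we have $\|\hat V_k^{-1}\|\le2\lambda$, $\|\hat V_k\|\le2M$ and $C|x^{k+1}|\le1/(4\lambda)\le M$, with $C$ from Lemma~\ref{lem:step}(i). That lemma gives
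\[
\frac{|x^{k+1}|}{4\lambda}-\omega(|x^k|)|x^k|\ \le\ |\hat r^k|\ \le\ 3M|x^{k+1}|+\omega(|x^k|)|x^k| .
\]
The quantities $|x^k|$, $\dM(p^k,p^*)$ and $\|X(p^k)\|$ are comparable. Dividing by $|x^k|$ proves (i), and dividing by $|x^k|^{1+\mu}$ proves (ii). For bounded relative residuals, $\|d^k\|\to0$ by Lemma~\ref{lem:step}(iii). On a Hadamard manifold with $R=\exp$, we have $\|d^k\|=\dM(p^k,p^{k+1})$.
\end{proof}

\begin{remark}
The condition on $d^k$ cannot be omitted. On the unit circle with $R=\exp$, let $X=\vartheta\,\partial_\vartheta$ near the angle $0$. The steps $d^k=(\vartheta^k)^2-\vartheta^k+2\pi$ give $\vartheta^{k+1}=(\vartheta^k)^2$, although $r^k\to2\pi$.
\end{remark}

\section{The Full Range of Forcing Terms}\label{sec:full}
We now ask when every $a<1$ is admissible, as it is for smooth fields, and what can be done otherwise.

\subsection{The Full Range Forces Differentiability}
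We need to relate the derivative of $h$ to the operators in a blow-up.

\begin{lemma}\label{lem:hull}
Let $G$ be a blow-up, and let $y\ne0$ be a point of differentiability of $h$ and a Lebesgue point of $Dh$. Then $Dh(y)\in\co G(y)$.
\end{lemma}
\begin{proof}
Let $G$ be obtained from scales $t_j$, and put $F_j(z)=F(t_jz)/t_j$. Then $F_j\to h$ locally uniformly. Fix $\epsilon>0$, and let $C_\epsilon$ be the closed $\epsilon$-neighborhood of $\co G(y)$.

There is $\eta>0$ such that, for all large $j$, we have $DF_j(z)\in C_\epsilon$ at every point of differentiability with $|z-y|<\eta$. Otherwise there would be $j_m\to\infty$ and $z_m\to y$ with $DF_{j_m}(z_m)\notin C_\epsilon$. But $\nabla X(p)\in\K(p)$ and $\widehat{\nabla X(p)}=DF(x)+O(|x|)$, so every cluster point of these derivatives lies in $G(y)$, a contradiction.

The average of $DF_j$ over a ball of radius $\eta'<\eta$ about $y$ therefore lies in the closed convex set $C_\epsilon$. By the divergence theorem it converges to the average of $Dh$. Let $\eta'\to0$ and then $\epsilon\to0$.
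\end{proof}

\begin{theorem}\label{thm:rigid}
Assume \textup{(A1)}, \textup{(A2)} and $n\ge2$.
\begin{enumerate}
\item We have $a_*=1$ if and only if
\begin{equation}\label{eq:min}
|h(w)|\le|Vw|\qquad\text{for all }w\in E,\ V\in\V .
\end{equation}
\item If all elements of $\partial_CX(p^*)$ are invertible and $a_*=1$, then $X$ is differentiable at $p^*$.
\end{enumerate}
Hence, under the hypothesis of \textup{(ii)} on $\partial_CX(p^*)$, a field that is not differentiable at $p^*$ has periodic $a$-runs arbitrarily close to $p^*$ for some fixed $a<1$.
\end{theorem}
\begin{proof}
(i) If \eqref{eq:min} holds, every cycle in a blow-up has $q_i\ge|h(v_{i+1})|/|h(v_i)|$. The product of these lower bounds is $1$, so $a_*=1$.

Conversely, let $a_*=1$. Then (A3) holds. Fix $V_0\in\V$ and a blow-up $G$ that contains a pair $(v_0,V_0)$. For $v\neq0$, write $v\to w$ if $|Vw|<|Vv|$ for some $V\in G(v)$. Let $U$ be the set of points that can be reached from $v_0$ by one or more arrows. A closed chain of arrows would be a cycle with all ratios below $1$, so $v_0\notin U$. Define
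\[
\psi(w)=\inf\bigl\{|Vw|/|Vv|:(v,V)\in G,\ v\in U\cup\{v_0\}\bigr\}.
\]
Then $U=\{\psi<1\}$ and $\psi(v_0)=1$. By Lemma~\ref{lem:inf}, $\psi$ is Lipschitz and positively homogeneous. Since $v_0\notin U$, every pair in the infimum satisfies $|Vv|\le|Vv_0|\le M|v_0|$. Thus $\psi(w)\ge|w|/(\lambda M|v_0|)$.

Let $D$ be the set of $y\ne0$ at which $\psi$ and $h$ are differentiable and which are Lebesgue points of $Dh$. It has full measure and is invariant under positive scaling. Take $y\in D$ with $\psi(y)=1$. For $0<s<1$ we have $sy\in U$. Hence every $V\in G(sy)$ satisfies
\[
Vy=h(y),\qquad \psi(w)\le\frac{|Vw|}{s|h(y)|}\quad\text{for all }w .
\]
By Lemma~\ref{lem:hull} and Carath\'eodory's theorem, $Dh(y)=Dh(sy)$ is a convex combination of $n^2+1$ such operators. Letting $s\to1$ along a subsequence, we write $Dh(y)$ as a convex combination of operators $W_i$ with
\[
W_iy=h(y),\qquad \psi(w)\le\frac{|W_iw|}{|h(y)|}\quad\text{for all }w .
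\]
Equality holds at $w=y$, so the two sides have the same gradient there:
\[
\nabla\psi(y)=W_i^{\top}h(y)/|h(y)|^2 .
\]
The right side is linear in $W_i$, so we may replace $W_i$ by $Dh(y)$. This says $\nabla\log\psi(y)=\nabla\log|h|(y)$. By homogeneity the identity holds on all of $D$.

The function $\log\psi-\log|h|$ is locally Lipschitz on $E\setminus\{0\}$, which is connected because $n\ge2$. It is therefore constant. Evaluating at $v_0$ gives
\[
\frac{|h(w)|}{|h(v_0)|}=\psi(w)\le\frac{|V_0w|}{|V_0v_0|}=\frac{|V_0w|}{|h(v_0)|},
\]
which is \eqref{eq:min}.

(ii) Since all elements of $\partial F(0)$ are invertible, Clarke's inverse function theorem \cite{Clarke} shows that $F$ is a bi-Lipschitz homeomorphism between neighborhoods of $0$. Moreover, $\dist(DF(x),\V)\to0$ as $x\to0$ through non-zero points of differentiability.

\emph{Step 1: $|h|$ is a Euclidean norm.} Let $\Omega=\{|h|\le1\}$, which is compact by (A2). Choose $A\in\V$ with minimal $|\det A|$. By \eqref{eq:min}, $A^{-1}B\subset\Omega$. As $t\to0$, we have $F(t\Omega)\subset(1+o(1))tB$ by \eqref{eq:approx}. Since $F$ is injective, the area formula gives
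\[
(1+o(1))\,t^n\vol B\ \ge\ \int_{t\Omega}|\det DF|\ \ge\ (|\det A|-o(1))\,t^n\vol\Omega .
\]
Hence $\vol\Omega\le\vol(A^{-1}B)$. If $|h(w)|<|Aw|$ for some $w$, then $\{|h|<1<|A\cdot|\}$ would be a non-empty open subset of $\Omega\setminus A^{-1}B$. This is impossible, so $|h(w)|=|Aw|$ for all $w$.

\emph{Step 2: $h$ is linear.} Condition \eqref{eq:min} now reads $\|AV^{-1}\|\le1$ for all $V\in\V$. Almost everywhere, $D(F^{-1})(y)=DF(F^{-1}(y))^{-1}$. So $A\circ F^{-1}$ has Lipschitz constant at most $1+o(1)$ on $tB$ as $t\to0$. Applying this to $F(tv)$ and $F(tw)$ and passing to the limit gives
\[
|A(v-w)|\le|h(v)-h(w)| .
\]
With Step~1 this means $\langle h(v),h(w)\rangle\le\langle Av,Aw\rangle$ for all $v,w$. The choice $w=-v$ gives $\langle h(v),h(-v)\rangle\le-|h(v)|\,|h(-v)|$, so $h(-v)=-h(v)$. Replacing $w$ by $-w$ now yields $\langle h(v),h(w)\rangle=\langle Av,Aw\rangle$. Thus $h\circ A^{-1}$ preserves inner products and is linear. By \eqref{eq:approx}, $F$ is differentiable at $0$.
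\end{proof}

\begin{remark}
Both hypotheses in (ii) are needed. For $n=1$ the ratios are $|v_{i+1}|/|v_i|$, so $a_*=1$ always. For $X(x)=(x_1,|x_2|)$ on $\mathbb R^2$, with $\K$ consisting of the one-sided Jacobians, both (A3) and \eqref{eq:min} hold, but $X$ is not differentiable at $0$.
\end{remark}

\subsection{Restoring the Full Range}
A cycle is possible because the tolerance in \eqref{eq:test} grows again whenever $\|X\|$ does. It suffices to prevent this, and no knowledge of $a_*$ is required.

\begin{proposition}\label{prop:safe}
Assume \textup{(A1)--(A3)} and let $0<a<1$. Replace \eqref{eq:test} by $\|r^k\|\le\tau^k$, where
\[
\tau^0=a\|X(p^0)\|,\qquad \tau^{k}=a\min\{\|X(p^{k})\|,\tau^{k-1}\}\quad(k\ge1).
\]
Then every run starting sufficiently close to $p^*$ is well-defined and satisfies
\[
\dM(p^k,p^*)\le8\lambda L\,a^k\,\dM(p^0,p^*),\qquad
\frac a{8\lambda L}\|X(p^k)\|\le\tau^k\le a\|X(p^k)\| .
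\]
\end{proposition}
\begin{proof}
Put $\Delta_k=\dM(p^k,p^*)$ and $\eta=a/(8\lambda L)$, and note that $\lambda L\ge1$. Every step is an $a$-step. By Lemma~\ref{lem:step}(iii) and (A2), there is $\delta>0$ such that $\Delta_k\le\delta$ implies
\[
\|X(p^k)\|\le2L\Delta_k,\qquad \Delta_{k+1}\le2\lambda\tau^k+2\lambda\eta\|X(p^k)\| .
\]
Let $\Delta_0\le\delta/(8\lambda L)$. We show by induction that $\Delta_k\le\delta$ and $\tau^k\ge\eta\|X(p^k)\|$. This is clear for $k=0$. If it holds for $k$, then
\[
\Delta_{k+1}\le4\lambda\tau^k\le4\lambda a^{k+1}\|X(p^0)\|\le8\lambda La^{k+1}\Delta_0\le\delta .
\]
Moreover $\|X(p^{k+1})\|\le8\lambda L\tau^k$, which gives $\tau^{k+1}\ge\eta\|X(p^{k+1})\|$.
\end{proof}

The rate $a$ is optimal already for $X(x)=x$. The lower bound on $\tau^k$ shows that the required relative accuracy stays bounded away from zero.

\subsection{Observations}
We add a reformulation of $\rho$ and two examples.

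\paragraph{Computing $\rho$}
By \eqref{eq:euler}, a cycle in $\A$ has $\prod_iq_i^{-1}=\prod_i|V_{i+1}u_{i+1}|/|V_iu_{i+1}|$, with indices read cyclically. Under (A3), $\rho$ is therefore the supremum of the geometric means over cycles in $\V$ of the weights
\[
c(V,W)=\max\{|Wu|/|Vu|:(u,W)\in\A\}.
\]
If $\V$ is finite and the weights are known, Karp's algorithm \cite{Karp} computes it.

\paragraph{The bound $1/(\lambda L)$ is attained on every manifold of dimension at least two}
Let $\ell>1$ and $\chi(s,\gamma)=\max\{-\gamma,\min\{s,\gamma\}\}$. In orthonormal coordinates on $E$, define $X$ near $p^*$ by
\begin{equation}\label{eq:cusp}
F(x)=\ell x-(\ell-1)\bigl(\chi(x_1,\gamma_2(x_2)),\ \chi(x_2,\gamma_1(x_1)),\ 0,\dots,0\bigr),
\end{equation}
with $\gamma_1(s)=\gamma_2(s)=s^2$. This map is piecewise polynomial, $h=\ell\,\mathrm{id}$, and $\partial F(0)$ consists of diagonal matrices with entries in $[1,\ell]$. For small $t>0$,
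\[
DF(te_1)=\diag(\ell,1,\ell,\dots,\ell),\qquad DF(te_2)=\diag(1,\ell,\ell,\dots,\ell).
\]
So $\lambda=1$ and $L=\ell$, and every blow-up contains a cycle through $e_1$ and $e_2$ with both ratios $1/\ell$. Hence $a_*=1/(\lambda L)$. No larger bound in terms of $\lambda$ and $L$ alone is possible.

\paragraph{Tameness cannot be dropped from Theorem~\ref{thm:main}(iv)}
Take $n=2$ in \eqref{eq:cusp}, and let $0\le\gamma_i(s)\le s^2$ be $C^1$ functions. Let $\gamma_1$ be positive exactly on the intervals $(4^{-j^2},2\cdot4^{-j^2})$ with $j\ge1$ even, and $\gamma_2$ exactly on those with $j$ odd. The cycle above still lies in $\A$, so $\rho=\ell$.

The ratios of consecutive scales are unbounded, so a single blow-up sees at most one of the two families. Up to exchanging coordinates, its pairs are of the form $(v,\ell I)$, or $(v,\diag(\ell,b))$ with $v\in\mathbb Re_1$ and $1\le b\le\ell$. Write $\prod_iq_i=\prod_i|V_iv_{i+1}|/(\ell|v_{i+1}|)$. Each factor is at least $1/\ell$, and it equals $1$ unless $v_i\in\mathbb Re_1$ and $v_{i+1}\notin\mathbb Re_1$. This happens for at most half of the indices. Thus $a_*\ge\ell^{-1/2}>1/\rho$.

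\section{Application to $\ell^2$-TV-like Functionals}\label{sec:tv}
The simplest non-smooth zero lies on a single kink. There the threshold has a closed form.

\begin{proposition}\label{prop:kink}
Let $F_1,F_2,g$ be $C^1$ near $0$, with $g(0)=0$ and $\nu=Dg(0)\ne0$. Suppose that $F=F_1$ on $\{g\le0\}$ and $F=F_2$ on $\{g\ge0\}$, and that the matrices $A_i=DF_i(0)$ satisfy $\det A_1\det A_2>0$. Then
\[
a_*=\frac1\rho=\bigl(\|A_2A_1^{-1}\|\,\|A_1A_2^{-1}\|\bigr)^{-1/2}.
\]
\end{proposition}
\begin{proof}
The difference $A_2-A_1$ vanishes on $\ker\nu$, so it has rank at most one. By the Sherman--Morrison formula and the sign condition, every $A$ in the segment $[A_1,A_2]$ is invertible, with $A^{-1}\in[A_1^{-1},A_2^{-1}]$. Every blow-up contains the pairs $(v,A_1)$ with $\nu v\le0$ and $(v,A_2)$ with $\nu v\ge0$, for $v\neq0$. All its other pairs have $\nu v=0$ and an operator in $[A_1,A_2]$. In particular (A1)--(A3) hold.

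Put $c_1=\|A_2A_1^{-1}\|$, $c_2=\|A_1A_2^{-1}\|$ and $c=\sqrt{c_1c_2}\ge1$. Choose non-zero $v_1,v_2$ with $|A_1v_1|=c_2|A_2v_1|$ and $|A_2v_2|=c_1|A_1v_2|$. After changing signs, $\nu v_1\le0\le\nu v_2$. The cycle $(v_1,A_1),(v_2,A_2)$ has $q_1q_2=c^{-2}$, and rescaling $v_2$ makes both ratios $1/c$. Hence $a_*\le1/c$.

For the reverse inequality, use the norm $\phi(w)=\max\{\sqrt{c_1}\,|A_1w|,\sqrt{c_2}\,|A_2w|\}$. It satisfies $\phi(A_i^{-1}z)\le c\sqrt{c_i}\,|z|$ for $i=1,2$. Since $\sqrt{c_i}\,|A_iu|\le\phi(u)$, the inequality
\[
\phi(w)\le c\,\phi(u)\,|Vw|/|Vu|
\]
holds for the pairs $(u,V)=(u,A_i)$. It also holds if $\nu u=0$ and $V\in[A_1,A_2]$. Indeed, convexity gives $\phi(V^{-1}z)\le c\max_i\sqrt{c_i}\,|z|$, while $\phi(u)=\max_i\sqrt{c_i}\,|Vu|$. Multiplying around a cycle in $\A$ gives $\rho\le c$. Theorem~\ref{thm:main}(i) completes the proof.
\end{proof}

For example, $X(x)=(x_1+s|x_2|,\,x_2)$ on $\mathbb R^2$, with $s>0$, has $a_*=\sqrt{1+s^2}-s$. For large $s$ this is of order $s^{-1}$, whereas $1/(\lambda L)$ is of order $s^{-2}$. For $s=3/4$ we get $a_*=1/2$. The points $t(5,4)$ and $t(5,-4)$ then form a periodic $\frac12$-run for every $t>0$: at the first point $X=t(8,4)$ and $r=t(2,-4)$, and the second is symmetric.

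Now consider the primal-dual field for total variation denoising in \cite[Sec.~5]{DL}, with dual regularization parameter $\beta\ge0$. It has the form
\[
X(p,\xi)=\bigl(X_1(p,\xi),\ \xi-\Pi(y(p,\xi))\bigr),\qquad
y(p,\xi)=\frac{\xi+\tau(\nabla T[\log_mp])^\flat}{1+\tau\beta}.
\]
Here $T$ is the finite difference operator, $m$ is the base point, $\tau>0$ is the dual step size, and $\Pi$ is the projection onto a product of Euclidean unit balls. We assume that $X_1$ and $y$ are real-analytic near a zero $(p^*,\xi^*)$. This is the case for data in $S^2$ or $\mathcal P(3)$, provided that the geodesics in their definition are shorter than the injectivity radius. Call a block of $y(p^*,\xi^*)$, corresponding to one of the balls, \emph{degenerate} if it has norm one.

\begin{corollary}
Let $\K=\partial_CX$, and suppose that all elements of $\partial_CX(p^*,\xi^*)$ are invertible. Then $a_*=1/\rho$, and $a_*=1$ if and only if no block is degenerate. If exactly one block is degenerate, $a_*$ is given by Proposition~\ref{prop:kink}, where $A_1$ and $A_2$ are the Newton matrices with that constraint inactive and active.
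\end{corollary}
\begin{proof}
In an analytic product chart, $F$ is piecewise analytic and subanalytic. So $X$ is semi-smooth and, by Lemma~\ref{lem:tame}, tame. If no block is degenerate, then $F$ is $C^1$ and \eqref{eq:min} holds.

Otherwise $X$ is not differentiable at the zero, because $y$ is an affine bijection in $\xi$ and the projection onto a ball is not differentiable on its boundary. Theorem~\ref{thm:rigid} then gives $a_*<1$. For a single degenerate block $y_b$, apply Proposition~\ref{prop:kink} with $g=|y_b|^2-1$. The determinants have the same sign because the segment $[A_1,A_2]$ consists of invertible matrices.
\end{proof}

\section{Conclusions}\label{sec:concl}
The inexact Riemannian semi-smooth Newton method has a sharp threshold $a_*$ for its forcing terms. The threshold is determined by cycles of limiting Newton operators and is independent of curvature and of the retraction. Under the usual invertibility hypothesis, and in dimension at least two, it is below one at every zero where the field is not differentiable. A safeguarded tolerance recovers the whole range $a<1$, and the residuals characterize superlinear convergence as they do in linear spaces.

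The threshold is a worst-case quantity over all steps that pass the stopping test, so a particular linear solver may tolerate larger forcing terms. We make no general claim at $a=a_*$, and we do not estimate the radius of convergence. Invertibility of the Newton operators for the total variation problem remains an assumption, as in \cite{DL}.

\end{document}
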